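\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\TMF}{\mathrm{TMF}}
\newcommand{\MF}{\mathrm{MF}}
\newcommand{\MU}{\mathrm{MU}}
\newcommand{\MString}{\mathrm{MString}}
\newcommand{\Wit}{\mathrm{Wit}}
\newcommand{\bt}{\mathbf{t}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\ct}{ct}
\newcommand{\head}[1]{\par\vspace{0.1in}\noindent{\bf #1}\ }

\title{\sffamily\bfseries CONFORMAL FIELD THEORIES AND\\ ELLIPTIC HOMOLOGY}
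\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Segal, Stolz and Teichner have conjectured that $\TMF$ can be described by
two-dimensional supersymmetric field theories.
Cheung showed that field theories on annuli give Tate $K$-theory, which has
chromatic height one.
We reach height two, away from the primes $2$ and $3$.
(i) For a space $X$ we define groups $\cT_n(X)$ whose cycles are twisted string
manifolds over $X$ carrying a bundle of conformal field theories.
The relations are bordism, change of structure group, a modification by free
fermions, and equivariant equivalence on annuli.
We prove that $\cT_*(X)\cong\TMF[\frac16]_*(X)$.
(ii) Theories of degree $3$ modulo $4$ have a secondary elliptic genus, with
values in an uncountable divisible group.
We prove that it is killed by $24$ for every rational superconformal field
theory, as the conjecture predicts.
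Twice the invariant vanishes unless the degree is $3$ modulo $24$, and then
lies in an explicit cyclic group of order $12$.
\end{abstract}

\setcounter{section}{-1}
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}{}{.5em}{}

\section{INTRODUCTION}

{\bf Background.}
A class in $K$-homology is represented by a manifold together with a vector
bundle.~\cite{BD}
For elliptic homology, and for its universal form $\TMF$ \cite{Hop}, the place
of vector spaces is expected to be taken by two-dimensional field theories.
This idea is due to Segal, and Stolz and Teichner have developed it into the
conjecture that deformation classes of local theories with $(0,1)$
supersymmetry are the classes of $\TMF$.~\cite{Seg,ST}
Hu and Kriz proposed another construction from conformal field
theory.~\cite{HK}

Cheung restricted the worldsheets to annuli, and proved that the resulting
theories, with deformations of their spectra as morphisms, represent Tate
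$K$-theory.~\cite{Che}
Berwick-Evans brought in tori and obtained invariants in a combination of Tate
$K$-theory and complex modular forms.~\cite{BE15,BE23}
These cohomology theories are $K(2)$-acyclic, so they do not see supersingular
elliptic curves.
The second one also has uncountable coefficient groups in degrees $3$ modulo
$4$.
Those groups receive the secondary invariant of Bunke and Naumann, which
Gaiotto and Johnson-Freyd defined for general field theories.~\cite{BN,GJF}
The conjecture predicts that this invariant is torsion.
In degree $-21$ it measures global anomalies of the heterotic
string.~\cite{TYa,TYo}

Theories of height two have been described as quotients of bordism by fibre
bundles or by flops.~\cite{KS,Tot,McT}
Field theories play no part in these descriptions.
On the other hand, bundles of vertex operator algebras have Witten genera
\cite{DLM}, and the link between Jacobi forms, Euler classes and the string
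orientation is well established.~\cite{AHS,AFG,LY}
We use both of these ideas.

\head{Goal and results.}
We construct a homology theory of height two from conformal field theories, in
the manner of Baum and Douglas.
A cycle is the data of a heterotic compactification.
It consists of a closed manifold $M$ mapping to $X$, a theory $E$ with an action
of a torus, and a principal bundle for that torus on $M$, such that the anomaly
of $E$ cancels that of $M$.
Two theories may be exchanged when they agree equivariantly on annuli, in the
sense of Cheung's index.
The resulting groups, with $6$ inverted, are denoted $\cT_n(X)$.

\vspace{0.08in}
\noindent{\bf Theorem \ref{main}.}
{\it For CW complexes $X$ there is a natural multiplicative isomorphism
\[
\cT_*(X)\cong\TMF[\tfrac16]_*(X).
\]
This holds if the cycles are formed with lattice vertex operator superalgebras,
and equally for every larger class of theories as in definition \ref{class}.}
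\vspace{0.08in}

No formal group law is imposed in the definition of $\cT_*$.
The Weierstrass equation and its group law are deduced from identities among
the characters of free fermions.

The cycles involve theories of even degree only.
Our second result shows that, for rational theories, the secondary elliptic
genus $\beta$ contributes nothing in odd degree once $6$ is inverted.
It does not assume that the theory has a Lagrangian or a geometric origin.

\vspace{0.08in}
\noindent{\bf Theorem \ref{odd}.}
{\it The secondary elliptic genus of a rational superconformal field theory of
degree $n\equiv3\pmod 4$ satisfies $24\beta=0$.
Moreover $2\beta=0$ unless $n=24j+3$, in which case $2\beta$ is an integer
multiple of the class of $E_2\Delta^j/12$.}
\vspace{0.08in}

These theorems fall short of the Stolz--Teichner conjecture in two respects.
The first inverts $2$ and $3$, and its relations are imposed rather than
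realized by deformations of fully extended theories.

The paper is arranged as follows.
Field theories and cycles are defined in \S\ref{s.theories} and
\S\ref{s.cycles}.
In \S\ref{s.string} we reduce theorem \ref{main} to the case of a point, which
is treated in \S\ref{s.proof}.
The secondary genus is defined in \S\ref{s.beta}, and theorem \ref{odd} is
proved in \S\ref{s.odd}.
An appendix proves two lemmas on modular forms.

\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}
  {CHAPTER \thesection:}{.5em}{}
\titleformat{\subsection}[block]{\large\sffamily\bfseries}
  {\thesubsection.}{.5em}{}

\section{COMPACTIFICATIONS AND $\TMF[\frac16]$}

In this chapter
$\MF=\Z[\frac16][c_4,c_6,\Delta^{-1}]=\pi_*\TMF[\frac16]$, with weight $w$ in
degree $2w$.
Its homogeneous elements are the weakly holomorphic modular forms for
$SL_2(\Z)$ whose Fourier coefficients lie in $\Z[\frac16]$.
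Power series rings are taken in the graded sense, and $q=e^{2\pi i\tau}$.

\subsection{Field Theories with Torus Symmetry}\label{s.theories}

{\bf Levels and Jacobi forms.}
Let $\T$ be a compact torus with cocharacter lattice $\Lambda$.
A character $\chi:\Lambda\to\Z$ is regarded as a linear function of
$z\in\Lambda\otimes\C$, and $L_\chi$ is the corresponding one-dimensional
representation.
A \emph{level} is a symmetric bilinear form $b:\Lambda\times\Lambda\to\Z$.
A virtual representation $V=\sum n_jL_{\chi_j}$ has the level
$b_V=\sum n_j\chi_j\otimes\chi_j$.
Given a basis $z_1,\dots,z_r$ of the characters, we call $V$ \emph{standard} if
it is a combination of the $L_{z_i}$ and the $L_{z_i+z_j}$, $i<j$.
Every level is $b_V$ for a standard $V$.

A \emph{Jacobi form} of weight $w$ and level $b$ is a holomorphic function
$\varphi(\tau,z)$ such that
\begin{align*}
\varphi\big(\tau,z+2\pi i(\mu+\nu\tau)\big)
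 &=(-1)^{b(\mu,\mu)+b(\nu,\nu)}q^{-b(\nu,\nu)/2}e^{-b(\nu,z)}\varphi(\tau,z),\\
\varphi\Big(\gamma\tau,\frac{z}{c\tau+d}\Big)
 &=(c\tau+d)^w\exp\Big(\frac{c\,b(z,z)}{4\pi i(c\tau+d)}\Big)\varphi(\tau,z)
\end{align*}
for $\mu,\nu\in\Lambda$ and $\gamma\in SL_2(\Z)$ with bottom row $(c,d)$.
We also require that its Fourier expansion lie in
$e^{\kappa(z)/2}\,\Z[\frac16][e^{\pm z_1},\dots,e^{\pm z_r}]((q))$, where
$\kappa$ is a character with $\kappa(\mu)\equiv b(\mu,\mu)\pmod2$.
The basic example, of weight $-1$ and level $1$ for $U(1)$, is
\[
\sigma(z)=(e^{z/2}-e^{-z/2})\prod_{m\geq1}
\frac{(1-q^me^z)(1-q^me^{-z})}{(1-q^m)^2}=z+O(z^3).
\]
If no $\chi_j$ is zero, we put $\sigma_V=\prod_j\sigma(\chi_j(z))^{n_j}$.

\head{Theories and their characters.}
A $(0,1)$ superconformal field theory $E$ has \emph{degree}
$n(E)=2(c_R-c_L)$, where $c_L,c_R$ are its central charges.
An action of $\T$ on $E$ has an anomaly, which is a level $b(E)$.
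The \emph{character} of $E$ is the supertrace over the Ramond sector
\[
\varphi_E(\tau,z)=\eta(\tau)^{n(E)}\,\mathrm{str}\big(
q^{L_0-c_L/24}\,\bar q^{\bar L_0-c_R/24}\,e^z\big).
\]
It records the kernel of the supercharge as a virtual representation of
$S^1\times\T$.
This is the $\T$-equivariant form of the index by which Cheung classifies
annular field theories.~\cite{Che}

The examples we need are purely left-moving.
Let $\Gamma$ be a positive definite unimodular lattice of rank $r$, with a
characteristic vector $\kappa$.
The \emph{lattice theory} of $\Gamma$ is its unitary vertex operator
superalgebra, with Ramond sector built on $\Gamma+\kappa/2$.
The torus $\Gamma\otimes U(1)$ acts, the level is the inner product, and the
degree is $-2r$.
The character is
\[
\eta^{-3r}\sum_{\mu\in\Gamma}(-1)^{(\mu,\mu)}
q^{(\mu+\kappa/2,\,\mu+\kappa/2)/2}\,e^{(\mu+\kappa/2,\,z)},
\]
a Jacobi form of weight $-r$ by the transformation law of theta functions.
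For $\Gamma=\Z$ and $\kappa=1$ this is the complex free fermion, with character
$\sigma$.
Its pullback along $\chi:\T\to U(1)$ is denoted $\mathrm{Fer}_\chi$.

Only the following properties of field theories will be used.

\begin{defn}\label{class}
A \emph{class of theories} $\cC$ assigns to each torus $\T$ a set $\cC(\T)$,
subject to three conditions.
\begin{itemize}
\item[(i)] Each $E\in\cC(\T)$ has an even degree $n(E)$, a level $b(E)$, and a
character $\varphi_E$, which is a Jacobi form of weight $n(E)/2$ and level
$b(E)$.
\item[(ii)] Theories can be tensored, and pulled back along homomorphisms of
tori.
Under tensor product, degrees and levels add and characters multiply.
Pullback preserves the degree and pulls back the level and the character.
\item[(iii)] $\cC$ contains the lattice theories, including the trivial theory
$\Gamma=0$.
\end{itemize}
\end{defn}

The smallest class consists of the lattice theories and their pullbacks.
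We fix an arbitrary class $\cC$ for the rest of the chapter.

\subsection{Groups $\cT_n(X)$}\label{s.cycles}

Suppose $b_V=0$.
Then $c_1(V)$ is even and $p_1(V)=0$, so $V$ admits a string structure over
$B\T$.
The structure is unique, because $B\T$ has no cohomology in odd degrees.

Let $P$ be a principal $\T$-bundle on a manifold $M$.
A \emph{$b$-string structure} on $(M,P)$ is a string structure on $TM-V(P)$,
where $b_V=b$ and $V(P)$ is the associated virtual bundle.
By the uniqueness just noted, different choices of $V$ give canonically
equivalent notions, compatibly with sums and pullbacks.

\begin{defn}\label{cycles}
A \emph{cycle} over $X$ is a tuple $(M,f,P,E)$.
Here $E\in\cC(\T)$ for some $\T$, $M$ is a closed manifold, $f:M\to X$ is a
map, and $P$ is a principal $\T$-bundle on $M$ with a $b(E)$-string structure.
Its degree is $\dim M+n(E)$.
The group $\cT_n(X)$ is the $\Z[\frac16]$-module generated by the cycles of
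degree $n$, with the following relations.
\begin{itemize}
\item[(i)] \emph{Bordism.}
For fixed $E$, disjoint union is addition and boundaries are zero.
\item[(ii)] \emph{Change of group.}
For $h:\T\to\T'$ and $E\in\cC(\T')$,
\[
(M,f,P,h^*E)=(M,f,P\times_\T\T',E).
\]
\item[(iii)] \emph{Fermion modification.}
If $Z\subset M$ is the zero locus of a transverse section of $L_\chi(P)$, with
the structure induced by $TM|_Z\cong TZ\oplus L_\chi(P)|_Z$, then
\[
(M,f,P,E\otimes\mathrm{Fer}_\chi)=(Z,f|_Z,P|_Z,E).
\]
\item[(iv)] \emph{Annular equivalence.}
If the $E_j\in\cC(\T)$ have the same degree and level, and
$\sum a_j\varphi_{E_j}=0$ with $a_j\in\Z$, then $\sum a_j(M,f,P,E_j)=0$.
\end{itemize}
\end{defn}

{\it Remark.}
In physical terms, a cycle is the sigma model of $M$ with $E$ fibred over it,
and the $b$-string structure is the Green--Schwarz condition.
In (iii) the section is a superpotential for the fermion, which confines the
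model to $Z$.
Relations (iii) and (iv) correspond to vector bundle modification and direct
sum in \cite{BD}.

Products of manifolds and tensor products of theories give external products on
$\cT_*$.
In particular $R=\cT_*(\mathrm{pt})$ is a graded commutative ring.
Put $A=\MString[\frac16]$.
Cycles with the trivial theory define a ring map $u:A_*\to R$.

\head{The Witten genus of a cycle.}
Let $\pm y_j$ be the Chern roots of $TM\otimes\C$, and substitute
$c_1(L_\chi(P))$ for $\chi(z)$.
Define
\begin{equation}\label{witten}
\Wit(M,P,E)=\int_M\prod_j\frac{y_j}{\sigma(y_j)}\;\varphi_E(z).
\end{equation}
Since $\sum y_j^2=b(z,z)$ in rational cohomology, the exponential factors in
the modular transformation laws cancel.
So (\ref{witten}) is modular of weight $(\dim M+n(E))/2$.
Its coefficients are $\Z[\frac16]$-combinations of indices of twisted
$\mathrm{spin}^c$ Dirac operators, so it lies in $\MF$.
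It respects (iii) because $Z$ is Poincar\'e dual to $c_1(L_\chi(P))$, and it
plainly respects the other relations.
We obtain a ring map $\Wit:R\to\MF$.
The composite $\Wit\circ u$ is the usual Witten genus, which is induced by the
string orientation $A\to\TMF[\frac16]$.~\cite{AHR}

\begin{thm}\label{main}
For every class of theories and every CW complex $X$, there is a natural
multiplicative isomorphism $\cT_*(X)\cong\TMF[\frac16]_*(X)$.
For $X$ a point it is $\Wit$.
\end{thm}

{\it Remark.}
Thus $\cT_*$ is a homology theory, and it is not $K(2)$-acyclic at any prime
$p\geq5$.
If $X$ is a closed string manifold of dimension $d$, Poincar\'e duality gives
$\TMF[\frac16]^k(X)\cong\cT_{d-k}(X)$.

\subsection{String Bordism Away from $6$}\label{s.string}

{\bf Reduction to a point.}
At each prime $p\geq5$, the spectrum $A$ is a wedge of even suspensions of
$BP$.~\cite{Hov}
Hence $A_*$ is even, and we may fix a complex orientation $x$ of $A$.
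Also $\MU_*A$ is flat over $\MU_*$, which says that $A$ is Landweber exact.
So is $\TMF[\frac16]$ with the induced orientation.
Both homology theories are therefore obtained from $\MU_*(X)$ by extension of
scalars \cite{Lan}, and
\begin{equation}\label{CF}
\TMF[\tfrac16]_*(X)\cong\MF\otimes_{A_*}A_*(X).
\end{equation}

Let $B\T^b$ be the Thom spectrum over $B\T$ of $\dim_\R V-V$, where $b_V=b$.
The $A$-module $A\wedge B\T^b$ depends only on $b$.
By the Thom isomorphism, $A_*(B\T^b)$ is a free $A_*$-module on even
generators.

\begin{lemma}\label{point}
$R$ is evenly graded, and $\cT_*(X)\cong R\otimes_{A_*}A_*(X)$ naturally and
multiplicatively.
\end{lemma}

\begin{proof}
By the Pontryagin--Thom construction, the cycles with a fixed theory of level
$b$ form, modulo (i), an even shift of
\[
A_*(B\T^b\wedge X_+)\cong A_*(B\T^b)\otimes_{A_*}A_*(X).
\]
Relation (ii) is induced by the $A$-module map
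$A\wedge B\T^{h^*b}\to A\wedge B\T'^{\,b}$.
Relation (iii) is induced by the zero section
$A\wedge B\T^{b+\chi\otimes\chi}\to\Sigma^2A\wedge B\T^b$.
Relation (iv) is given by integer multiples of identity maps.
So the presentation of $\cT_*(X)$ is the presentation of $R$ tensored with
$A_*(X)$.
\end{proof}

By (\ref{CF}) and lemma \ref{point}, it remains to prove that $\Wit:R\to\MF$ is
bijective.

\head{Thom classes.}
For an evenly graded commutative $A_*$-algebra $S$, put
\[
\cL_b(S)=\mathrm{Hom}_{A_*}\big(A_*(B\T^b),S\big).
\]
These groups are natural in $\T$ and $S$, and the diagonal gives products
$\cL_b\times\cL_{b'}\to\cL_{b+b'}$.
We have $\cL_0(S)=S[[x_1,\dots,x_r]]$, where $x_i$ is the $x$-Chern class of
$L_{z_i}$.
Each $\cL_b(S)$ is free of rank one over this ring.
The zero section defines an Euler class $e_\chi\in\cL_{\chi\otimes\chi}(S)$.

A \emph{coordinate} is a homogeneous series
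$t=x+a_1x^2+a_2x^3+\cdots\in S[[x]]$.
It defines Chern classes $t(\chi)\in\cL_0(S)$ and Thom classes $U^t_V$
generating $\cL_{b_V}(S)$.
They satisfy
\[
U^t_{V+V'}=U^t_VU^t_{V'},\qquad e_\chi=t(\chi)\,U^t_{L_\chi}.
\]
If $b_V=0$, then $U^t_V$ is a power series with constant term $1$, namely the
ratio of the complex and the string Thom classes.
Write $t_i=t(z_i)$, and define
\[
F_t(t_1,t_2)=t(z_1+z_2),\qquad s_t(t_1,t_2,t_3)=U^t_\Theta,\qquad
\Theta=\prod_{i=1}^3(L_{z_i}-1).
\]
Note that $b_\Theta=0$.
These series are the formal group law and the cubical structure in the
coordinate $t$.

\begin{lemma}\label{generate}
Let $S_0\subset S$ be a $\Z[\frac16]$-subalgebra containing the coefficients of
$F_t$ and $s_t$.
Then $S_0$ contains the image of $A_*$ and all the $a_i$.
\end{lemma}

\begin{proof}
We have $\MU_*A=A_*[a_1,a_2,\dots]$, where $x+\sum a_ix^{i+1}$ is the
orientation of $\MU$.~\cite[Part II]{Ada}
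So it suffices to show that, for $S=\MU_*A$ with this coordinate, the
coefficients of $F_t$ and $s_t$ generate $S$.
Those of $F_t$ generate the image of $\MU_*$.

Ando, Hopkins and Strickland prove that, for an even periodic ring spectrum
$K$, the ring $K_0\MU\langle6\rangle$ corepresents cubical structures on the
formal group of $K$.~\cite[Theorems 2.29 and 2.50]{AHS}
The universal structure is the ratio of the $\MU\langle6\rangle$ Thom class of
$\prod(1-L_{z_i})$ to its complex Thom class.
Taking $K$ to be periodic $\MU$, we see that the coefficients of this ratio
generate $\MU_*\MU\langle6\rangle$ over $\MU_*$.
The image of the ratio over $\MU_*A$ is $s_t$ or its reciprocal.

It remains to see that $\MU_*\MU\langle6\rangle[\frac16]\to\MU_*A$ is onto.
The composite $B\mathrm{String}\to BU\langle6\rangle\to B\mathrm{String}$ of
complexification and realification is multiplication by $2$ on homotopy groups.
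So its second map is onto in $\MU[\frac12]$-homology.
The Thom isomorphism for oriented bundles gives the same for the Thom spectra.
\end{proof}

\subsection{Proof of $\cT_*\cong\TMF[\frac16]_*$}\label{s.proof}

We construct a section $\iota:\MF\to R$ of $\Wit$, and then show that it is
onto.
Note that $R$ is not yet known to be free of torsion.

\head{From elliptic functions to power series.}
Let $J(\T)$ be the $\Z[\frac16]$-span of the characters of $\cC(\T)$, a ring
graded by weight and level.
A theory $E$ of level $b$ defines the functional $(M,P)\mapsto(M,P,E)$, which
is an element of $\cL_b(R)$.
By relation (iv) it depends only on $\varphi_E$, and linearly.
So we have a map
\[
J(\T)\longrightarrow\bigoplus_b\cL_b(R),\qquad
\varphi\longmapsto\langle\varphi\rangle.
\]
It is natural in $\T$ by (ii).
It preserves external products by the definition of the product in $R$, so by
naturality for the diagonal it is a ring map.
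Relation (iii) gives $\langle\sigma(\chi(z))\rangle=e_\chi$.

Call a character \emph{admissible} if it is $2^i3^j$ times a primitive one.
In a suitable basis $x(\chi)$ is then a unit multiple of $x_1$, so it is not a
zero divisor in $R[[x_1,\dots,x_r]]$.
Let $Q(\T)$ be the ring obtained by inverting all such $x(\chi)$.
Let $\cO(\T)$ be the graded ring of functions $\varphi/\prod_j\sigma(\chi_j(z))$,
where the $\chi_j$ are admissible and $\varphi\in J(\T)$ has level
$\sum\chi_j\otimes\chi_j$.
Then
\[
\rho:\cO(\T)\longrightarrow Q(\T),\qquad
\frac{\varphi}{\prod\sigma(\chi_j(z))}\longmapsto
\frac{\langle\varphi\rangle}{\prod e_{\chi_j}}
\]
is a well-defined ring map.
It commutes with pullback along admissible characters $\T\to U(1)$.
We have $Q(U(1))=R((x))$.

\head{Modular forms in $R$.}
Let $\wp$ be the Weierstrass function of the lattice $2\pi i(\Z+\tau\Z)$.
It satisfies $\wp'^2=4\wp^3-g_2\wp-g_3$, with $g_2=c_4/12$ and $g_3=-c_6/216$.
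Recall the identities
\begin{gather}
\wp'(z)=-\frac{\sigma(2z)}{\sigma(z)^4},\qquad
\wp(z_1)-\wp(z_2)=-\frac{\sigma(z_1+z_2)\,\sigma(z_1-z_2)}
{\sigma(z_1)^2\,\sigma(z_2)^2},\label{sigma.ids}\\
\wp(z)+\wp(2z)+\wp(3z)=\frac14
\left(\frac{\wp'(2z)-\wp'(z)}{\wp(2z)-\wp(z)}\right)^2.\label{chord}
\end{gather}

\begin{prop}\label{section}
The ring $\cO(U(1))$ contains $\wp$, $\wp'$ and $\MF$.
We have
\[
\rho(\wp)=x^{-2}+O(x^{-1}),\qquad\rho(\wp')=-2x^{-3}+O(x^{-2}).
\]
The map $\rho$ restricts to a ring map $\iota:\MF\to R$, and
$\Wit\circ\iota=\mathrm{id}$.
\end{prop}

\begin{proof}
By (\ref{sigma.ids}), each of $\wp'(z)$, $\wp'(2z)$, $\wp(2z)-\wp(z)$ and
$\wp(3z)-\wp(z)$ is, up to sign, a Laurent monomial of level $0$ in
$\sigma(z),\dots,\sigma(4z)$.
So they are units of $\cO(U(1))$.
Subtracting the last two from (\ref{chord}) expresses $3\wp(z)$ as a
$\Z[\frac16]$-combination of such monomials, each with a double pole at $0$.
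A monomial $\prod\sigma(mz)^{n_m}$ of level $0$ is sent by $\rho$ to
$\prod(mx)^{n_m}(1+O(x))$.
Hence $\rho(\wp)$ and $\rho(\wp')$ have the same leading terms in $x$ as $\wp$
and $\wp'$ have in $z$.

Subtract the Weierstrass equation at $z$ from the one at $2z$, and divide by
$\wp(2z)-\wp(z)$.
This shows that $g_2\in\cO(U(1))$, and then $g_3\in\cO(U(1))$.
Each $g_k$ has the same pullback along the two projections $U(1)^2\to U(1)$.
So $\rho(g_k)(x_1)=\rho(g_k)(x_2)$, and $\rho(g_k)$ is a constant.

Next take the theories of the Niemeier lattice with root system $A_1^{24}$ and
of the Leech lattice, restricted to the trivial torus.
Their theta series differ by $48\Delta$, so their characters differ by
$48\Delta^{-2}$.
Thus $\Delta^{-2}$ lies in $\cO(U(1))$, and it too is sent to a constant.
Since $g_2$, $g_3$ and $\Delta^{-2}$ generate $\MF$, we obtain $\iota$.

Finally, let $g\in\MF$ be homogeneous, and write $g\prod\sigma(m_jz)=\varphi$
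with $\varphi\in J(U(1))$ and the $m_j$ admissible.
Then $\langle\varphi\rangle=\iota(g)\prod e_{m_j}$.
Apply $\Wit$ to the values of these functionals.
By (\ref{witten}) the left side becomes $g\prod e_{m_j}$, while the right side
becomes $\Wit(\iota(g))\prod e_{m_j}$.
The Euler classes are not zero divisors over $\MF$, so $\Wit(\iota(g))=g$.
\end{proof}

By pullback, $\cO(\T)$ contains $\MF$ for every $\T$ of positive rank, and
$\rho$ restricts to $\iota$ there.
Put $R_0=\iota(\MF)$.

\head{The formal group law.}
Let $\bt=-2\wp/\wp'$ and $t=\rho(\bt)$.
By proposition \ref{section}, $t$ is a coordinate over $R$.
The function $\mathbf{w}=-2/\wp'$ satisfies
\[
\mathbf{w}=\bt^3-\tfrac14g_2\,\bt\,\mathbf{w}^2-\tfrac14g_3\,\mathbf{w}^3.
\]
Over any coefficient ring this equation has exactly one solution that is a
power series in $\bt$ without constant term.
It gives the usual expansions of $\wp$ and $\wp'$ in $\MF((\bt))$.
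Applying $\rho$ to the equation and using uniqueness, we find that
\begin{equation}\label{expand}
\text{$\rho(\wp)$ and $\rho(\wp')$ are these expansions, with $\iota$ applied
and $\bt$ replaced by $t$.}
\end{equation}
Since $\wp$ is an even series $\bt^{-2}+\cdots$, it follows that
\begin{equation}\label{diff}
\rho\big(\wp(z_i)-\wp(z_j)\big)=\frac{t_j^2-t_i^2}{t_i^2\,t_j^2}
\cdot\big(\text{a unit of }R_0[[t_i,t_j]]\big).
\end{equation}

\begin{lemma}\label{fgl}
$F_t$ is the image under $\iota$ of the formal group law of the Weierstrass
curve.
In particular, $F_t$ is $t_1+t_2$ times a unit of $R_0[[t_1,t_2]]$.
\end{lemma}

\begin{proof}
Let $D=\wp(z_1)-\wp(z_2)$.
By the addition theorem,
\[
P_1=-2D^3\wp(z_1+z_2)\quad\text{and}\quad P_2=D^3\wp'(z_1+z_2)
\]
are polynomials over $\MF$ in the $\wp(z_i)$ and $\wp'(z_i)$.
We have $\bt(z_1+z_2)P_2=P_1$, so $F_t\,\rho(P_2)=\rho(P_1)$.
The formal group law $F\in\MF[[\bt_1,\bt_2]]$ of the curve
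\cite[IV.1]{Sil} satisfies $FP_2=P_1$ on expansions.
By (\ref{expand}) this gives $(\iota F)\,\rho(P_2)=\rho(P_1)$.
Now $P_2$ is a unit of $\cO(U(1)^2)$ by (\ref{sigma.ids}), so $F_t=\iota F$.
The last assertion holds because $\bt$ is odd, so that $F(\bt,-\bt)=0$.
\end{proof}

\head{The cubical structure and the remaining cycles.}
For $\T$ of rank $r\geq1$, put $D=\prod_{i<j}(\wp(z_i)-\wp(z_j))$.

\begin{lemma}\label{poly}
Let $V$ be standard, and let $\varphi$ be a Jacobi form of level $b_V$.
For large $N$, the function $D^N\varphi/\sigma_V$ is a polynomial over $\MF$ in
the $\wp(z_i)$ and $\wp'(z_i)$.
\end{lemma}

The proof is in the appendix.

\begin{lemma}\label{coeff}
Let $E\in\cC(\T)$ have level $b_V$ with $V$ standard, and write
$\langle\varphi_E\rangle=g\,U^t_V$ with $g\in R[[t_1,\dots,t_r]]$.
Then all coefficients of $g$ lie in $R_0$.
\end{lemma}

\begin{proof}
If $r=0$, then $\varphi_E\in\MF$ and $g=\iota(\varphi_E)$.
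Suppose $r\geq1$ and $V=\sum n_jL_{\chi_j}$.
The function $\varphi_E/\sigma_V$ lies in $\cO(\T)$, and $\rho$ sends it to
$g\prod t(\chi_j)^{-n_j}$.
Apply $\rho$ to the identity of lemma \ref{poly}, and use (\ref{expand}),
(\ref{diff}) and lemma \ref{fgl}.
We find that $hg\in R_0[[t_1,\dots,t_r]]$, where $h$ is a product of linear
forms $t_i$ and $t_i\pm t_j$.
Each of these forms becomes a variable after a linear substitution that is
invertible over $\Z$.
So multiplication by $h$ is injective on the group $(R/R_0)[[t_1,\dots,t_r]]$,
and the image of $g$ there is zero.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Apply lemma \ref{coeff} to $E=\mathrm{Fer}_{z_1+z_2+z_3}$, for which
\[
V=\sum_{i<j}L_{z_i+z_j}-\sum_iL_{z_i},\qquad g=t(z_1+z_2+z_3)\,s_t.
\]
By lemma \ref{fgl}, the series $t(z_1+z_2+z_3),t_2,t_3$ are coordinates of
$R_0[[t_1,t_2,t_3]]$.
Hence $s_t$ has coefficients in $R_0$, as does $F_t$.
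Lemma \ref{generate} now shows that $R_0$ contains $u(A_*)$ and the
coefficients of $t$.

Therefore $R_0$ is an $A_*$-subalgebra of $R$, and $t$ is a coordinate over
$R_0$.
By lemma \ref{coeff}, every $\langle\varphi_E\rangle$ lies in
$\cL_{b(E)}(R_0)$.
This says that every cycle over a point lies in $R_0$.
So $\iota$ is onto, and by proposition \ref{section} its inverse is $\Wit$.
Lemma \ref{point} and (\ref{CF}) finish the proof.
\end{proof}

\head{The primes $2$ and $3$.}
Definition \ref{cycles} should not be expected to give $\TMF$ integrally.
Relation (iv) identifies the theories of the two even unimodular lattices of
rank $16$, whose classes in $\pi_{-32}\TMF$ are expected to differ by
torsion.~\cite{TYo}
An integral theorem for all theories would also require their characters to
satisfy the congruences that cut out the image of $\pi_*\TMF$.
For holomorphic vertex operator algebras this is the conjecture studied in
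\cite{LP}, and we do not prove it.

\section{RATIONAL FIELD THEORIES OF ODD DEGREE}

In this chapter no prime is inverted.
We write $\MF^\Z_w$ and $\MF^\C_w$ for the weakly holomorphic modular forms of
weight $w$ for $SL_2(\Z)$ with integer and with complex coefficients.
Thus
\[
\MF^\Z=\Z[c_4,c_6,\Delta^{\pm1}]/(c_4^3-c_6^2-1728\Delta).
\]
We put $v=\mathrm{Im}\,\tau$ and $E_2=1-24\sum_{k\geq1}kq^k/(1-q^k)$.

\subsection{The Secondary Elliptic Genus}\label{s.beta}

Let $n=2w-1$ with $w$ even.
In a superconformal theory of degree $n$, one can factor an odd Clifford
generator out of the supercharge.
This leaves a self-adjoint operator $G$ with
$G^2=\bar L_0-c_R/24$.~\cite{GJF}
Let $F_\lambda$ be $\eta^n$ times the left-moving character of the
$\lambda$-eigenspace of $G$.

If the theory is rational, each $F_\lambda$ is $\eta^n$ times a combination of
finitely many characters of a strongly rational vertex operator algebra.
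These characters are modular for a congruence subgroup.~\cite{Zhu,DLN}
Modular invariance of the theory includes that of the torus one-point function
of the supercurrent.
These are conditions (i) and (ii) below, and we use nothing else.

\begin{defn}
A \emph{rational spectrum} of degree $n=2w-1$ is a family
$F_\lambda\in q^{\lambda^2}\Z((q))$, $\lambda\in\R$, which is zero outside a
discrete set and satisfies the following.
\begin{itemize}
\item[(i)] The $F_\lambda$ span a finite dimensional space of weakly
holomorphic modular forms of weight $w-\frac12$ for a congruence subgroup, with
the theta multiplier.
For a norm on this space, $\sum\|F_\lambda\|e^{-a\lambda^2}<\infty$ for all
$a>0$.
\item[(ii)] The function $s=\sum_\lambda\lambda\,F_\lambda\,\bar q^{\lambda^2}$
satisfies $s(\gamma\tau)=(c\tau+d)^{w-2}|c\tau+d|^3s(\tau)$ for all
$\gamma\in SL_2(\Z)$.
\end{itemize}
\end{defn}

Given such a family, put
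\[
\Xi=\frac12F_0+\frac12\sum_{\lambda\neq0}\sgn(\lambda)\,
\erfc\big(2|\lambda|\sqrt{\pi v}\big)\,q^{-\lambda^2}F_\lambda.
\]
Its derivative in $\bar\tau$ is a constant multiple of $v^{-1/2}s$.
Suppose $h\in\C((q))$ is a convergent series such that $h+\Xi$ is modular of
weight $w$.
It is unique modulo $\MF^\C_w$.
The \emph{secondary elliptic genus} is
\[
\beta=[h]\in\C((q))\big/\big(\Z((q))+\MF^\C_w\big).
\]
For $n\equiv7\pmod8$ this is, up to sign, the invariant of \cite{GJF}.
For $n\equiv3\pmod8$ the eigenspaces are quaternionic, and the invariant of
\cite{GJF} is $\beta$ of the rational spectrum $\frac12F_\lambda$.
The theorem applies in both cases.

\begin{thm}\label{odd}
For every rational spectrum of degree $n$, the series $h$ exists and
$24\beta=0$.
If $n\not\equiv3\pmod{24}$, then $2\beta=0$.
If $n=24j+3$, then $2\beta$ is an integer multiple of $[E_2\Delta^j/12]$, a
class of order $12$.
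\end{thm}

{\it Remarks.}
(a) The number $24$ is optimal.
It is the order of the invariant of three right-moving free
fermions.~\cite{GJF}
(b) The absence of heterotic global anomalies corresponds to $\beta=0$ in
degree $-21$.
This is deduced in \cite{TYa} from the Stolz--Teichner conjecture, and follows
from the main assumption of \cite{TYo}.
For rational theories, theorem \ref{odd} proves it unconditionally after
multiplication by $24$.

\subsection{Proof of $24\beta=0$}\label{s.odd}

{\bf The asymmetry of the spectrum is periodic.}
For $m\geq1$ and $l\in\Z/2m$, let
\[
\vartheta_{m,l}(\tau,z)=\sum_{k\equiv l\ (2m)}q^{k^2/4m}e^{kz},\qquad
\theta_{m,l}(\tau)=\sum_{k\equiv l\ (2m)}k\,q^{k^2/4m}.
\]
These vectors transform, in weights $\frac12$ and $\frac32$, by the same
unitary representation $\varrho_m$ of the metaplectic group $Mp_2(\Z)$.

We use two facts about cusp forms of weight $\frac32$ on $\Gamma_0(N)$ with a
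character.
Each such space has a basis with coefficients in a number
field.~\cite[Lemma 8]{SS}
By a theorem of Vign\'eras, a form whose coefficients are supported on finitely
many square classes is a linear combination of series
$\sum_k\psi(k)\,k\,q^{ak^2}$, with $a$ a positive integer and $\psi$ an odd
Dirichlet character.~\cite{Vig,Bru}

\begin{prop}\label{periodic}
For a rational spectrum there is a finite set $\mathcal M$ of positive
integers, in distinct square classes, with the following properties.
\begin{itemize}
\item[(i)] $F_\lambda=F_{-\lambda}$ unless $\lambda=k/\sqrt{4m}$ with $k\in\Z$
and $m\in\mathcal M$.
\item[(ii)] For $m\in\mathcal M$, the series
$F_{m,k}=F_{k/\sqrt{4m}}-F_{-k/\sqrt{4m}}$ depends only on $k$ modulo $2m$.
\item[(iii)] The vector $(F_{m,l})_l$ transforms by $\varrho_m$ in weight
$w-\frac12$.
\end{itemize}
\end{prop}

\begin{proof}
The differences $F_\lambda-F_{-\lambda}$ have integer coefficients and lie in a
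finite dimensional space.
So they generate a free abelian group with a finite basis $f_1,\dots,f_d$,
which is linearly independent over $\C$.
Write $F_\lambda-F_{-\lambda}=\sum_in_i(\lambda)f_i$.
Then
\[
s=\sum_if_i\,\overline{g_i},\qquad
g_i=\sum_{\lambda>0}n_i(\lambda)\,\lambda\,q^{\lambda^2},
\]
and the $g_i$ are linearly independent.
Treating $\tau$ and $\bar\tau$ as independent variables, the modularity of $s$
shows that the span of the $g_i$ is stable under $Mp_2(\Z)$ in weight
$\frac32$.
It also shows that a congruence subgroup $\Gamma(N)$ fixing the $f_i$ fixes the
$g_i$.
We take $N$ to be an even square.
All translates of the $g_i$ vanish at $i\infty$, so the $g_i$ are cusp forms.

Consider the span of the functions $g_i(N\tau)$.
It consists of cusp forms for $\Gamma_1(N^2)$ and is stable under
$\Gamma_0(N^2)$, so it is spanned by forms with a character.
The coefficients $n_i(\lambda)\lambda$ are algebraic, since $\lambda^2$ is
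rational whenever $F_\lambda\neq0$.
By the first fact above, they lie in one number field.
A number field contains square roots of only finitely many square classes of
rationals.
So Vign\'eras' theorem applies, and each $g_i$ is a finite sum of series
$\sum_kc(k)\,k\,q^{ak^2}$, with $a>0$ rational and $c$ odd and periodic.

In each square class that occurs, choose a sufficiently divisible integer $m$.
All the series belonging to that class can then be written as
$\sum_kc(k)\,k\,q^{k^2/4m}$, with $c$ odd of period $2m$.
Comparing coefficients gives (i) and (ii), and
\[
s=\sum_{m\in\mathcal M}\frac1{\sqrt{4m}}\sum_{l=1}^{m-1}
F_{m,l}\,\overline{\theta_{m,l}}.
\]
The $\theta_{m,l}$ in this sum have disjoint supports, so they are linearly
independent.
For each $m$ they span a space stable under $Mp_2(\Z)$.
Hence each inner sum transforms like $s$.
Since $\varrho_m$ is unitary, this is (iii).
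\end{proof}

\head{Integral completions.}
We compare an Appell--Lerch sum with a meromorphic Jacobi form, a method taken
from \cite{Zwe,DMZ}.
We follow the custom of saying \emph{index} $m$ for level $2m$.
Put
\begin{align*}
\mathcal A_m&=\sum_{k\in\Z}q^{mk^2}e^{2mkz}\,\frac{1+q^ke^z}{1-q^ke^z},\\
\mathcal R_{m,l}&=\sum_{\substack{k\equiv l\ (2m)\\k\neq0}}\sgn(k)\,
\erfc\big(|k|\sqrt{\pi v/m}\big)\,q^{-k^2/4m}.
\end{align*}
The function $\mathcal A_m$ is odd in $z$ and has the elliptic transformation
law of index $m$.
Its poles are simple and lie at the lattice points, with residue $-2$ at $0$.
Zwegers proved that $\mathcal A_m-\sum_l\mathcal R_{m,l}\vartheta_{m,l}$
transforms like a Jacobi form of weight $1$ and index
$m$.~\cite[Chapter 3]{Zwe}
By proposition \ref{periodic},
\begin{equation}\label{Xi}
2\Xi=F_0+\sum_{m\in\mathcal M}\sum_{l=1}^{m-1}F_{m,l}\,\mathcal R_{m,l}.
\end{equation}

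\begin{lemma}\label{lifts}
Let $g$ be one of $12$, $c_4$, $c_6$.
For each $m\geq0$ there is a Jacobi form $\Psi$ of index $m$, even in $z$ and
with integer coefficients, such that $\Psi(\tau,0)=g$.
\end{lemma}

\begin{proof}
For $m\geq1$, Gritsenko constructs an integral weak Jacobi form of weight $0$
and index $m$ with value $12/\gcd(12,m)$ at $z=0$.~\cite[Theorem 1.9]{Gri}
This settles $g=12$.

In the lattice $E_8$ choose roots $\alpha,\alpha'$ with $(\alpha,\alpha')=1$.
Their orthogonal complement is $E_6$, which contains $D_4$, and hence a vector
$\nu$ with $(\nu,\nu)=2m$.
Let $\Theta(\zeta)=\sum_{\mu\in E_8}q^{(\mu,\mu)/2}e^{(\mu,\zeta)}$.
For $g=c_4$ take $\Theta(z\nu)$.
For $g=c_6$ take
\[
\Psi=\big(E_2\Theta-12\,\partial_\alpha\partial_{\alpha'}\Theta\big)(z\nu).
\]
To see that this is a Jacobi form of weight $6$, note that
$\exp(-E_2\cdot(\zeta,\zeta)/24)\,\Theta(\zeta)$ transforms under $SL_2(\Z)$
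with no exponential factor, and apply $\partial_\alpha\partial_{\alpha'}$ at
$\zeta=z\nu$.
The value at $z=0$ is $E_2c_4-3q\,dc_4/dq=c_6$.
\end{proof}

\begin{prop}\label{complete}
Let $g$ be one of $12$, $c_4$, $c_6$, and let $w_g$ be its weight.
There is a convergent series $K_g\in\Z((q))$ such that $K_g+2g\,\Xi$ is modular
of weight $w+w_g$.
\end{prop}

\begin{proof}
Fix $m\in\mathcal M$, and take $\Psi$ of index $m-1$ from lemma \ref{lifts}.
Then $\Phi=-\Psi\,\sigma(2z)/\sigma(z)^2$ is an odd meromorphic Jacobi form of
weight $w_g+1$ and index $m$.
It has the same poles and residues as $g\mathcal A_m$.
So the difference is holomorphic in $z$, and
\[
\Phi-g\mathcal A_m=\sum_lH_{m,l}\,\vartheta_{m,l},\qquad H_{m,-l}=-H_{m,l}.
\]
The $q$-coefficients on the left lie in $\Z[e^{\pm z},(1-e^z)^{-1}]$ and have
no pole.
They are therefore integral Laurent polynomials, and
$H_{m,l}\in q^{-l^2/4m}\Z((q))$.

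By Zwegers' theorem, $\sum_l(H_{m,l}+g\mathcal R_{m,l})\vartheta_{m,l}$
transforms like $\Phi$.
So the odd vector $(H_{m,l}+g\mathcal R_{m,l})_l$ transforms by the dual of
$\varrho_m$, in weight $w_g+\frac12$.
By proposition \ref{periodic}(iii),
\[
\sum_{l=1}^{m-1}F_{m,l}\,(H_{m,l}+g\mathcal R_{m,l})
\]
is modular of weight $w+w_g$.
In view of (\ref{Xi}), we may take
$K_g=\sum_m\sum_{l=1}^{m-1}F_{m,l}H_{m,l}-gF_0$.
\end{proof}

Write $\ct$ for the constant term of a Laurent series in $q$.
The following form of Serre duality is standard, and a proof is included in the
appendix.

\begin{lemma}\label{dual}
Let $w$ be even.
A series $f\in\C((q))$ lies in $\Z((q))+\MF^\C_w$ if and only if
$\ct(fg)\in\Z$ for all $g\in\MF^\Z_{2-w}$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{odd}]
By proposition \ref{complete} we may take $h=K_{12}/24$.
So $h$ exists and $24\beta=0$.

For $g=12,c_4,c_6$, the series $2gh-K_g$ is holomorphic and modular.
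Hence $2gh\in\Z((q))+\MF^\C_{w+w_g}$.
By lemma \ref{dual}, the class $2\beta$ is determined by the homomorphism
\[
\MF^\Z_{2-w}\longrightarrow\C/\Z,\qquad f\longmapsto\ct(2hf),
\]
and this homomorphism vanishes on the ideal $I=(12,c_4,c_6)$.
We have $\MF^\Z/I=(\Z/12)[\Delta^{\pm1}]$.
So $2\beta=0$ unless $2-w=-12j$ for some $j$, that is, unless $n=24j+3$.
In that case $2\beta$ is determined by
$\ct(2h\Delta^{-j})\in\frac1{12}\Z/\Z$.

Ramanujan's identities read
\[
\frac{E_2c_4}{12}=\frac{c_6}{12}+\frac14\,q\frac{dc_4}{dq},\qquad
\frac{E_2c_6}{12}=\frac{c_4^2}{12}+\frac16\,q\frac{dc_6}{dq},
\]
and in each the last term has integer coefficients.
So the homomorphism attached to $E_2\Delta^j/12$ also vanishes on $I$.
Its value on $\Delta^{-j}$ is $\frac1{12}$.
Thus $[E_2\Delta^j/12]$ has order $12$, and $2\beta$ is a multiple of it.
\end{proof}

\appendix
\titleformat{\section}[block]{\large\sffamily\filcenter\bfseries}
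  {Appendix:}{.5em}{}

\section{Two Lemmas on Modular Forms}

\begin{proof}[Proof of lemma \ref{poly}]
Let $C_\tau=\C/2\pi i(\Z+\tau\Z)$.
The quotient $\varphi/\sigma_V$ is a meromorphic function on $C_\tau^r$.
Its poles lie along $z_i=0$ and $z_i+z_j=0$, with orders bounded independently
of $\tau$.
Since $D$ vanishes along $z_i+z_j=0$, the function $f=D^N\varphi/\sigma_V$ is
regular on $(C_\tau\setminus0)^r$ for large $N$.

For $k=0,2,3,\dots$, let $p_k$ be the function $\wp^a$ or $-\frac12\wp'\wp^a$
with leading term $z^{-k}$.
These form a basis of the regular functions on $C_\tau\setminus0$.
So there is a unique finite expansion
\[
f=\sum_Ka_K(\tau)\,p_{k_1}(z_1)\cdots p_{k_r}(z_r),\qquad K=(k_1,\dots,k_r).
\]
By uniqueness, each $a_K$ transforms as a modular form.

Put $y_i=e^{z_i}$.
The $q$-coefficients of $f$ lie in the ring generated over $\Z[\frac16]$ by the
$y_i^{\pm1}$, $(1-y_i)^{-1}$ and $(1-y_iy_j)^{-1}$.
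They have no pole along $y_iy_j=1$, so they lie in
$\Z[\frac16][y_i^{\pm1},(1-y_i)^{-1}]$.
The same is true of the $q$-coefficients of each $p_k(z_i)$.
Let $K$ be lexicographically largest with $a_K\neq0$.
Then $a_K$ is the coefficient of $\prod(y_i-1)^{-k_i}$ in the Laurent expansion
of $f$ at $y_1=\dots=y_r=1$.
So it is holomorphic in $\tau$, with Fourier expansion in $\Z[\frac16]((q))$,
and it belongs to $\MF$.
Subtract this term from $f$ and repeat.
\end{proof}

\begin{proof}[Proof of lemma \ref{dual}]
A weakly holomorphic modular form of weight $2$ has constant term $0$, by the
residue theorem.
This proves necessity.

For the converse, write $w=12\ell+w'$ with $w'\in\{0,4,6,8,10,14\}$.
Then $2-w=12(-\ell-1)+(14-w')$, and $14-w'$ lies in the same set.
Monomials in $c_4$, $c_6$ and $\Delta^{\pm1}$ give a form $q^i+O(q^{i+1})$ in
$\MF^\Z_w$ for every $i\leq\ell$.
They also give a form $g_i=q^{-i}+O(q^{1-i})$ in $\MF^\Z_{2-w}$ for every
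$i>\ell$.
After subtracting an element of $\MF^\C_w$, we may assume that
$f=\sum_{i>\ell}a_iq^i$.
Now $\ct(fg_i)$ is $a_i$ plus an integer combination of the earlier
coefficients.
So all $a_i$ are integers, by induction.
\end{proof}

\end{document}
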